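\documentclass{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{H}}
\newcommand{\OC}{\mathbf{O}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\detR}{{\det}_{\R}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Row reduction over the octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Hitchin's description of $GL(2,\OC)$ as an open orbit of $Spin(9,1)\times GL(2,\R)$, and determine the full stabilizer. The method is Gaussian elimination for $2\times 2$ octonionic matrices.
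\end{abstract}

\section{Introduction}

A real $2\times 2$ matrix of determinant one can be reduced to the identity by repeatedly adding a multiple of one row to the other. The same holds over the complex numbers and, with Dieudonn\'e's determinant \cite{Dieu}, over the quaternions $\K$. Over the octonions $\OC$ matrix multiplication is no longer associative, but row operations still make sense. If the columns are viewed as spinors, these operations are elements of $Spin(9,1)$.

Hitchin \cite{Hit} defines $GL(2,\OC)$ to be the set of pairs of spinors on which a quartic ``determinant'' is nonzero. His central result \cite[Proposition 3]{Hit} has three parts. The determinant of two nonzero spinors vanishes exactly when they lie over the same point of $S^8$; the group $Spin(9,1)\times GL(2,\R)$ is transitive on $GL(2,\OC)$; and the stabilizer is $G_2\times SL(2,\R)$. The complex form of this orbit goes back to Sato and Kimura \cite{SK}. Hitchin's proof descends from the conformal group of $S^8$ to $Spin(8)$ and then $Spin(7)$. It uses triality, and takes as known that $Spin(7)$ is transitive on unit spinors with stabilizer $G_2$. Bryant's octonionic study of spinor orbits \cite{Bry} starts from the same fact, in the form $Spin(8)/G_2=S^7\times S^7$.

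Here we prove the result by row reduction. At most four row operations make a matrix diagonal, and three rescalings of the rows, themselves products of row operations, make it scalar. The stabilizer is read off from three lines in $\OC^2$ and a dimension count. Triality and the Moufang identities are not needed, and nothing is assumed about the orbits of any spin group.

We obtain a little more than the original statement. The group $Spin(9,1)$ alone is transitive on the matrices of determinant one, so that $SL(2,\OC)=Spin(9,1)/G_2$. There is also a small correction: $G_2\times SL(2,\R)$ is the stabilizer in $Spin(9,1)\times GL^+(2,\R)$, and in the full group the stabilizer has a second component. Throughout, $Spin(9,1)$ denotes the connected group and $G_2$ the automorphism group of $\OC$.

\section{Spinors}
\subsection{Octonions}\label{oct}

We use the following standard rules (see \cite{Baez}):
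$$|xy|=|x||y|,\qquad \bar x(xy)=|x|^2y=(yx)\bar x,\qquad
\langle xy,z\rangle=\langle y,\bar xz\rangle=\langle x,z\bar y\rangle .$$
Thus $x^{-1}=\bar x/|x|^2$ cancels a nonzero $x$ on either side. The equation $x^2-2\Real(x)x+|x|^2=0$ shows that automorphisms preserve real parts and norms. It also shows that every octonion lies in a copy of $\C$, and so has a square root.

A \emph{basic triple} is an orthonormal triple $(i,j,l)$ of imaginary octonions with $l\perp ij$ \cite[\S 4.1]{Baez}. Every basic triple generates $\OC$, since $i,j$ generate a copy of $\K$ and $\K l$ is its orthogonal complement. Hence $G_2$ acts freely on the set $B$ of basic triples. Choosing $i$, $j$, $l$ in turn exhibits $B$ as an iterated bundle of spheres $S^6,S^5,S^3$, so $B$ is a connected manifold of dimension $14$.

\subsection{Dimension $10$}

We recall the octonionic model of the spin representation \cite{Sud},\cite{MS},\cite{Baez}. Let $V=\R\oplus\R\oplus\OC$, with the Lorentzian form $L(v,v)=|x|^2-\lambda\mu$ for $v=(\lambda,\mu,x)$. Take two copies $\Sp,\Sp'$ of the space $\OC^2$ of column vectors, and let $v$ act by
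$$\begin{pmatrix}-\mu&x\\ \bar x&-\lambda\end{pmatrix}:\Sp\to\Sp',\qquad
\begin{pmatrix}\lambda&x\\ \bar x&\mu\end{pmatrix}:\Sp'\to\Sp,$$
the entries multiplying on the left. Both composites are the scalar $L(v,v)$. So $\Sp\oplus\Sp'$ is the faithful $32$-dimensional module of the Clifford algebra of $V$, and $\Sp,\Sp'$ are the two half-spin representations. They differ by an automorphism of $Spin(9,1)$, so it does not matter which one we study.

The two matrices are symmetric as real operators. Therefore the elements $v\cdot w-w\cdot v$, which span the Lie algebra of $Spin(9,1)$, act on $\Sp'$ by minus the transpose of their action on $\Sp$. In other words the inner product of $\OC^2$ is an invariant pairing between $\Sp'$ and $\Sp$. In particular $\Sp$ alone is faithful, and we regard $Spin(9,1)$ as a group of real linear maps of $\Sp=\OC^2$.

For $\psi=(a,c)\in\Sp$ we have
$$\langle v\cdot\psi,\psi\rangle=2L(v,Q(\psi)),\qquad\text{where}\quad Q(\psi)=(|a|^2,|c|^2,a\bar c).$$
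The first formula shows that $Q:\Sp\to V$ is equivariant. The second shows that $Q(\psi)$ is null, and nonzero if $\psi\ne0$. We get an equivariant map $p(\psi)=[Q(\psi)]$ from $\Sp\setminus\{0\}$ to the sphere $S^8$ of null directions. If $c\neq0$ then $Q(\psi)=|c|^2(|m|^2,1,m)$ with $m=ac^{-1}$. So the fibres of $p$, with the origin added, are the subspaces
$$\ell_m=\{(mc,c):c\in\OC\}\quad(m\in\OC),\qquad \ell_\infty=\{(a,0):a\in\OC\}.$$
We call these \emph{lines}. Each nonzero spinor lies on exactly one line, and $Spin(9,1)$ permutes the lines.

\subsection{Row operations}

\begin{prp}\label{rows}
For $x,u\in\OC$ with $u\ne0$, the group $Spin(9,1)$ contains the row operations
$$(a,c)\mapsto(a+xc,c),\qquad (a,c)\mapsto(a,c+xa)$$
and the rescaling $D_u(a,c)=(ua,u^{-1}c)$.
\end{prp}
\begin{prf}
The Clifford products $(1,0,0)\cdot(0,0,x)$ and $(0,1,0)\cdot(0,0,\bar x)$ have orthogonal factors, so they lie in the Lie algebra. They act on $\Sp$ as
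$$\begin{pmatrix}0&x\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\x&0\end{pmatrix},$$
and their exponentials are the row operations. Now, as in Whitehead's lemma for associative rings, three row operations give
$$(a,c)\mapsto(a+uc,c)\mapsto(a+uc,-u^{-1}a)\mapsto(uc,-u^{-1}a).$$
If we call this map $W_u$, then $D_u=W_uW_{-1}$.
\end{prf}

\section{$GL(2,\OC)$ and $SL(2,\OC)$}
\subsection{The determinant}

Write $\rho=(\psi_1,\psi_2)\in\Sp\otimes\R^2$ as the matrix
$$\rho=\begin{pmatrix}a&b\\c&d\end{pmatrix}$$
with columns $\psi_1,\psi_2$. An element $(g,P)$ of $Spin(9,1)\times GL(2,\R)$ acts by $\rho\mapsto g\rho P^{-1}$, where $g$ is applied to each column. We denote the identity matrix by $I$, its columns by $e_1,e_2$, and the ordinary determinant of $P$ by $\detR P$.

\begin{definition}
The determinant of $\rho$ is
\begin{equation}\label{det}
\det\rho=-2L(Q(\psi_1),Q(\psi_2))=|a|^2|d|^2+|b|^2|c|^2-2\langle a\bar c,b\bar d\rangle .
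\end{equation}
We write $GL(2,\OC)$ for the set $\det\rho\ne0$ and $SL(2,\OC)$ for the set $\det\rho=1$.
\end{definition}

\begin{rmk}
These are the objects of \cite{Hit}. There the spinor $(a,c)$ appears as the twistor ${\mathbf x}\cdot\varphi^-+\varphi^+=a-{\mathbf x}c$ on $\R^8=\OC$. Its image under $p$ is its zero ${\mathbf x}=ac^{-1}$, and (\ref{det}) is formula (2) of that paper. The description through $Q$ is in \cite[\S4.2]{Hit}.
\end{rmk}

The determinant is $Spin(9,1)$-invariant because $Q$ is equivariant, and the Cauchy--Schwarz inequality gives $\det\rho\ge(|a||d|-|b||c|)^2\ge0$. Moreover
\begin{equation}\label{cov}
\det(\rho P)=(\detR P)^2\det\rho .
\end{equation}
This is clear when $P$ rescales or interchanges the columns, so it is enough to consider replacing $\psi_1$ by $\psi_1+t\psi_2$. The vector $Q(\psi_1+t\psi_2)=Q(\psi_1)+tq+t^2Q(\psi_2)$ is null for all real $t$. The coefficients of $t^3$ and $t^4$ in its square show that $q$ and $Q(\psi_2)$ are orthogonal to $Q(\psi_2)$, so (\ref{det}) is unchanged.

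\subsection{Elimination}

\begin{prp}\label{elim}
$Spin(9,1)$ acts transitively on $SL(2,\OC)$.
\end{prp}
\begin{prf}
We reduce $\rho\in SL(2,\OC)$ to $I$ using Proposition \ref{rows}, writing $a,b,c,d$ for the entries at each stage.

The first column is nonzero, so after adding the first row to the second if necessary we have $c\ne0$. Adding $(1-a)c^{-1}$ times the second row to the first makes $a=1$. Subtracting $c$ times the first row from the second makes $c=0$. Now $|d|^2=\det\rho=1$, and subtracting $bd^{-1}$ times the second row from the first leaves $\diag(1,d)$.

Choose $s$ with $s^2=d$, and a unit imaginary octonion $u$ orthogonal to $s$. Then $w=us$ has length one and $\langle w,1\rangle=\langle s,\bar u\rangle=0$. So $u^{-1}=-u$ and $w^{-1}=-w$, and
$$\begin{pmatrix}1&0\\0&d\end{pmatrix}
\xrightarrow{\ D_s\ }\begin{pmatrix}s&0\\0&s\end{pmatrix}
\xrightarrow{\ D_u\ }\begin{pmatrix}w&0\\0&-w\end{pmatrix}
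\xrightarrow{\ D_{-w}\ }\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
\end{prf}

\begin{rmk}
This adapts Dieudonn\'e's reduction over a skew field \cite{Dieu}, where the last diagonal entry can be changed by any commutator. Here $d=sus^{-1}u^{-1}$ is itself a commutator. Over $\C$ there is in general no room to choose $u$, which is why a complex determinant has a phase. Successive multiplications by imaginary units are also the basic device of \cite{MS}.
\end{rmk}

\subsection{Automorphisms}

Let $G_2$ act on $\OC^2$ by $\alpha(a,c)=(\alpha(a),\alpha(c))$. Part (i) below is the classical argument by which a collineation of a projective plane fixing a quadrangle gives an automorphism of the coordinates; see \cite[Chapter 1]{Salz}, where transitivity on quadrangles, a close relative of Proposition \ref{elim}, is also treated.

\begin{prp}\label{aut}\leavevmode
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
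\item An invertible real linear map of $\OC^2$ which permutes the lines and fixes $e_1$ and $e_2$ belongs to $G_2$.
\item The stabilizer of $I$ in $Spin(9,1)$ is $G_2$.
\end{enumerate}
\end{prp}
\begin{prf}

\noindent (i) The map fixes $e_1$, $e_2$ and $e_1+e_2$, so it preserves the lines $\ell_\infty$, $\ell_0$ and $\ell_1$ through them. By the first two it has the form $(a,c)\mapsto(\alpha(a),\beta(c))$, and by the third $\alpha=\beta$. It sends $(m,1)$ to $(\alpha(m),1)$, hence $\ell_m$ to $\ell_{\alpha(m)}$. This says that $\alpha(mc)=\alpha(m)\alpha(c)$ for all $m,c\in\OC$.

\noindent (ii) The stabilizer $K$ is a Lie group, and $K\subseteq G_2$ by (i). As a nonzero level set of a homogeneous polynomial, $SL(2,\OC)$ is a manifold of dimension $31$. So $\dim K=45-31=14$ by Proposition \ref{elim}. Now $K$ acts freely on the connected $14$-manifold $B$ of Section \ref{oct}. Every orbit is therefore open, so there is only one. Each $\alpha\in G_2$ thus agrees on a basic triple with an element of $K$, and so equals it.
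\end{prf}

\subsection{The open orbit}

Let $SL^\pm(2,\R)$ be the group of real matrices with $\detR P=\pm1$.

\begin{thm}\label{main}
Let $\rho=(\psi_1,\psi_2)\in\Sp\otimes\R^2$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item For nonzero $\psi_1,\psi_2$, the conditions $\det\rho=0$ and $p(\psi_1)=p(\psi_2)$ are equivalent.
\item $GL(2,\OC)$ is a single orbit of $Spin(9,1)\times GL(2,\R)$, and also of its identity component $Spin(9,1)\times GL^+(2,\R)$.
\item If $\det\rho\ne0$, the stabilizer of $\rho$ is isomorphic to $G_2\times SL(2,\R)$ in the identity component, and to $G_2\times SL^\pm(2,\R)$ in the full group.
\end{enumerate}
\end{thm}
\begin{prf}

\noindent (i) A Lorentzian form does not vanish identically on any plane. So the nonzero null vectors $Q(\psi_1),Q(\psi_2)$ are orthogonal if and only if they are proportional.

\noindent (ii) The set $GL(2,\OC)$ is invariant by (\ref{cov}). The determinant is positive on it, so a scalar matrix in $GL^+(2,\R)$ takes any point into $SL(2,\OC)$. Now apply Proposition \ref{elim}.

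\noindent (iii) By (ii) we may take $\rho=I$. The pair $(g,P)$ fixes $I$ when $gI=P$, and by (\ref{cov}) this forces $P\in SL^\pm(2,\R)$.

Let $P\in SL^\pm(2,\R)$ act on $\OC^2$ by left multiplication. It permutes the lines, because it is a product of real row operations and possibly $\diag(1,-1)$, which sends $\ell_m$ to $\ell_{-m}$ and preserves $\ell_\infty$. So by Proposition \ref{aut}(i), any $g\in Spin(9,1)$ with $gI=P$ has the form $g=P\alpha$ with $\alpha\in G_2$. At least one such $g$ exists by Proposition \ref{elim}, and then every $\alpha$ occurs by Proposition \ref{aut}(ii). Hence
\begin{equation}\label{stab}
(\alpha,P)\mapsto(P\alpha,P)
\end{equation}
is a bijection from $G_2\times SL^\pm(2,\R)$ to the stabilizer. It is a homomorphism because $G_2$ commutes with real matrices. Restricting to $\detR P>0$ gives $G_2\times SL(2,\R)$.
\end{prf}

\begin{rmk}
By (\ref{stab}) the stabilizer acts on a tangent vector $A$ at $I$ by $A\mapsto P\alpha(A)P^{-1}$. So the tangent space is the module $\mathfrak{gl}(2,\R)\otimes\OC$, as stated in \cite{Hit}.
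\end{rmk}

\begin{rmk}
The fact on which the earlier proofs rest is now a consequence. The matrices with $Q(\psi_1)=(1,0,0)$ and $Q(\psi_2)=(0,1,0)$ are the $\diag(a,d)$ with $|a|=|d|=1$. An element of $Spin(9,1)$ taking one of them to another fixes these two vectors, so it lies in $Spin(8)$. Propositions \ref{elim} and \ref{aut} then give $S^7\times S^7=Spin(8)/G_2$.
\end{rmk}

\end{document}
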